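\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tb}{\overline{T}}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
{\huge Global dynamics of pairs and rings of \\[1mm] delay-coupled excitable theta neurons}

\vspace*{5mm}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We consider a unidirectional ring of $N\geq2$ excitable theta neurons that communicate by delayed Dirac pulses, where the currents, coupling strengths and delays may all differ. For two identical neurons, Laing and Krauskopf constructed synchronous, alternating and symmetry-broken periodic solutions and found their linear stability. Here we determine the long-term behaviour of all solutions, for every $N$, by means of an explicit Lyapunov function. Unless the total delay takes one of finitely many explicit values, each solution either stops firing or converges to a periodic solution in which every neuron fires once per period. No other periodic solutions exist for any delay. We count the unstable Floquet multipliers of every periodic solution and prove that the unstable solutions attract a set of measure zero. For identical neurons we also obtain the exact number of stable periodic solutions. The identical pair has no exceptional delays, and its known families of periodic solutions are complete; in particular, the stable solutions with several spikes per period that have been reported from simulations are not solutions of the model. The convergence result extends to other one-dimensional excitable units and to smooth spike-triggered pulses of finite width.
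\end{abstract}

\section{Introduction}

An excitable unit is silent until a sufficiently strong input makes it emit a spike. When such units are connected in a loop, a spike can travel around indefinitely, and with delays several spikes can do so at once. Loops of this kind have been proposed as a way to store timing patterns~\cite{foss}, which raises the question of which patterns survive in the long run.

The simplest setting for this question is the \emph{theta neuron}~\cite{ermkop}
\be
 \frac{d\theta}{dt}=1-\cos\theta+(1+\cos\theta)I ,
\ee
which fires when $\theta$ passes through $\pi$. In terms of $V=\tan(\theta/2)$ it reads $dV/dt=V^2+I$, and a firing is a passage of $V$ from $+\infty$ to $-\infty$. For $I=-a^2$ with $a>0$ the neuron is excitable, with rest state $V=-a$ and threshold $V=a$.

Laing and Krauskopf derived a map for the firing times of one such neuron with delayed delta-function feedback~\cite{lk22}, and then of two identical neurons coupled to each other~\cite{lk25}. For the pair they found branches of synchronous and of alternating periodic solutions, determined their linear stability, and showed that the symmetry-broken solutions bifurcating from them are unstable for positive delay. These results concern solutions of a prescribed form and small perturbations of them. They do not decide whether there are further periodic solutions, or quasiperiodic or chaotic ones. Indeed, stable periodic solutions with two and with three spikes per neuron and period are reported from numerical integration in~\cite[Fig.~12]{lk25}.

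In this paper we study all solutions of the ring
\be
 \frac{d\theta_j}{dt}=1-\cos\theta_j+(1+\cos\theta_j)\Big(-a_j^2+\kappa_j\sum_{s}\delta(t-s-\tau_j)\Big),
 \qquad j=1,\dots,N. \label{eq:ring}
\ee
Here $N\geq2$, the sum is over the firing times $s$ of neuron $j-1$, neuron $0$ is neuron $N$, and $a_j,\kappa_j,\tau_j>0$. An arriving pulse gives the kick $V_j\mapsto V_j+\kappa_j$, which has no effect at the instant of firing. We write
\[
 D=\tau_1+\dots+\tau_N
\]
for the total delay. The system of~\cite{lk25}, which we call the \emph{identical pair}, has $N=2$, $a_j=1$, $\kappa_j=\kappa$ and $\tau_j=\tau$. The self-coupled excitable neuron of~\cite{lk22} is its restriction to $\theta_1=\theta_2$.

Several related systems have been studied. Terrien et al.~\cite{ter20} showed by experiment and computation that pulses in an excitable laser with delayed feedback slowly become equidistant. They attributed this to the dependence of the response latency on the state of recovery, and the same mechanism is at work here. Equalisation is not automatic, however, since this type of laser can also sustain stable non-equidistant trains~\cite{ter21}. Unequal intervals likewise occur for oscillators with delayed pulses, both singly~\cite{kli15} and in rings~\cite{kli16}. Spike statistics in noisy excitable rings with delay are derived in~\cite{zhepik}, and in~\cite{wrosep} the period of a ring is obtained from the latencies of its neurons under periodic input. A global Lyapunov function is known for a continuum of monotone pulse-coupled oscillators~\cite{mausep}, and the pair of theta neurons with $I>0$ is analysed in~\cite{lai25}. We know of no earlier global result for~\eqref{eq:ring}, even for the self-coupled neuron.

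We show that system~\eqref{eq:ring} has a Lyapunov function, so that its long-term dynamics can be described completely. We do not assume that the delay is large, that the neurons are similar, or that the spikes are well separated. The difficulty is that the map for the firing times is not monotone: when a pulse arrives soon after a firing, making it arrive later makes the next firing earlier. The Lyapunov function decreases in this regime as well.

In Sec.~\ref{sec:times} we reduce every solution that keeps firing to a recurrence. Sec.~\ref{sec:regular} treats the solutions with constant interspike intervals. Our main results, Theorems~\ref{thm:main}--\ref{thm:identical}, are in Sec.~\ref{sec:global}, and Sec.~\ref{sec:other} covers other excitable units and smooth pulses. Open questions are discussed in Sec.~\ref{sec:disc}. The appendix contains the proof that the unstable solutions attract a set of measure zero.

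\section{Firing times of a general solution}
\label{sec:times}

An initial condition consists of real values $V_j(0)$ and, for each $j$, a finite set of times in $(0,\tau_j)$ at which pulses already in transit will reach neuron $j$. When the number of pulses on each link is fixed, the initial conditions form an open subset of a Euclidean space. The phrase `almost every' refers to Lebesgue measure on each of these sets.

\subsection{The number of excitations}
\label{sec:count}

Call neuron $j$ \emph{primed} if $a_j<V_j<\infty$; it will then fire in finite time. An \emph{excitation} is a primed neuron or a pulse in transit, and $Q(t)$ denotes the number of excitations. Without input no neuron becomes primed. A firing exchanges a primed neuron for a pulse. An arrival removes a pulse and primes at most one neuron. Hence, $Q$ never increases, and it drops at every arrival that does not turn an unprimed neuron into a primed one. Since each emitted pulse travels for at least $\min_j\tau_j$, a bounded time interval contains only finitely many events, and solutions exist for all $t\geq0$.

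It follows that $Q$ is eventually equal to a constant $p$. If $p=0$ the firing stops. If $p\geq1$ every neuron fires infinitely often and, from some time on, its kicks and firings alternate. Each firing of neuron $j-1$ then causes exactly one firing of neuron $j$, and the order of firings is preserved.

We number these firing times $t_{j,k}$ so that $t_{j,k}$ is caused by $t_{j-1,k}$ for $j=2,\dots,N$. Then $t_{1,k}$ is caused by $t_{N,k-q}$ for a fixed $q\geq1$. The residue classes of $k$ modulo $q$ are the chains of cause and effect, and each chain carries one excitation, so $q=p$. Accordingly, we set
\be
 t_{0,k}=t_{N,k-p}. \label{eq:close}
\ee
Statements about $t_{j,k}$ are understood to hold for all sufficiently large $k$.

\subsection{Recovery times and latencies}

Define the \emph{recovery time}, the \emph{latency} and the \emph{interspike interval} by
\[
 x_{j,k}=t_{j-1,k}+\tau_j-t_{j,k-1},\qquad
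 y_{j,k}=t_{j,k}-t_{j-1,k}-\tau_j,\qquad
 T_{j,k}=t_{j,k}-t_{j,k-1}.
\]
All three are positive. Just before the kick $V_j=-a_j\coth(a_jx_{j,k})$, and just after it $V_j=a_j\coth(a_jy_{j,k})$. Thus, as in~\cite{lk22,lk25}, $x=x_{j,k}$ and $y=y_{j,k}$ satisfy
\be
 \coth(a_jx)+\coth(a_jy)=\kappa_j/a_j. \label{eq:xy}
\ee
This requires $\kappa_j>2a_j$. If that fails for some $j$ then all solutions stop firing, so we assume it from now on.

Equation~\eqref{eq:xy} defines $x=h_j(y)$, where $h_j$ is a strictly decreasing analytic bijection of $(c_j,\infty)$ onto itself and
\[
 c_j=a_j^{-1}\coth^{-1}(\kappa_j/a_j-1)
\]
is the latency of a neuron that is kicked at rest. We put $h_j(c_j)=\infty$, $h_j(\infty)=c_j$ and $g_j(y)=y+h_j(y)$. The definitions give
\be
 T_{j-1,k}=h_j(y_{j,k})+y_{j,k-1},\qquad T_{j,k}=h_j(y_{j,k})+y_{j,k}=g_j(y_{j,k}), \label{eq:inout}
\ee
and following one excitation around the ring gives
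\be
 \sum_{i=0}^{p-1}T_{N,k-i}=D+\sum_{j=1}^N y_{j,k}. \label{eq:trip}
\ee

Two other forms of~\eqref{eq:xy} will be useful. With $T=x+y$, the addition formulas give
\be
 \cosh[a_j(x-y)]=\cosh(a_jT)-\frac{2a_j}{\kappa_j}\sinh(a_jT). \label{eq:cosh}
\ee
With $\coth u=1+2/(e^{2u}-1)$ and $C_j=e^{2a_jc_j}=\kappa_j/(\kappa_j-2a_j)$ we get
\be
 (e^{2a_jx}-C_j)(e^{2a_jy}-C_j)=(C_j-1)^2. \label{eq:lens}
\ee

\section{Regular solutions}
\label{sec:regular}

We call a solution \emph{regular} if $x_{j,k}=x_j$ and $y_{j,k}=y_j$ do not depend on $k$, and we identify solutions that differ by a time shift. By~\eqref{eq:inout}, all interspike intervals of a regular solution have the same value $T$. It is therefore periodic, with one firing per neuron and period.

\subsection{Existence of regular solutions}

The right-hand side of~\eqref{eq:cosh} is strictly convex in $T$, and it equals $1$ at $T=0$ and at
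\[
 \Tb_j=2a_j^{-1}\coth^{-1}[\kappa_j/(2a_j)].
\]
Hence, \eqref{eq:cosh} can be solved exactly when $T\geq\Tb_j$, and it gives $|x-y|=b_j(T)$, where
\[
 b_j(T)=a_j^{-1}\cosh^{-1}\Big[\cosh(a_jT)-\frac{2a_j}{\kappa_j}\sinh(a_jT)\Big]\in[0,T).
\]
So $x_j=(T+\sigma_jb_j(T))/2$ and $y_j=(T-\sigma_jb_j(T))/2$ with $\sigma_j=\pm1$. We call neuron $j$ \emph{prompt} if $y_j<x_j$ and \emph{late} if $y_j>x_j$. Equation~\eqref{eq:trip} becomes
\be
 D=D_{p,\sigma}(T):=\Big(p-\frac N2\Big)T+\frac12\sum_{j=1}^N\sigma_jb_j(T),
 \qquad T\geq\Tb:=\max_j\Tb_j. \label{eq:exist}
\ee

\begin{prop}[The set of regular solutions]
\label{prop:exist}
\mbox{}
\begin{enumerate}
\item The regular solutions are precisely those given by a triple $(p,\sigma,T)$ with $p\geq1$ that satisfies~\eqref{eq:exist}.
\item For each $D>0$ there are at most countably many of them.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:}
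\begin{enumerate}
\item We have shown that~\eqref{eq:exist} is necessary. If it holds, then the firing times $t_{j,k}=kT+\sum_{i=1}^j(\tau_i+y_i)$ satisfy~\eqref{eq:close} and~\eqref{eq:xy}, and so define a solution.
\item Each $D_{p,\sigma}$ is analytic on $(\Tb,\infty)$, so it suffices to show that it is not identically equal to $D$. Suppose that $\sum_j\sigma_jb_j(T)\equiv2D-(2p-N)T$. Near $\Tb_j$ the function $b_j$ is $(T-\Tb_j)^{1/2}$ times an analytic function, because the right-hand side of~\eqref{eq:cosh} crosses $1$ with positive slope. The terms with $\Tb_j=\Tb$ therefore add up to $(T-\Tb)^{1/2}$ times an analytic function. All other terms of the identity are analytic at $\Tb$, so this partial sum vanishes identically. We delete it, continue the identity analytically down to the next largest $\Tb_j$, and repeat. In the end $2D-(2p-N)T\equiv0$, which contradicts $D>0$. \hfill$\square$
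\end{enumerate}

\subsection{Stability of regular solutions}
\label{sec:stab}

The recurrence
\be
 t_{j,k}=t_{j-1,k}+\tau_j+h_j^{-1}(t_{j-1,k}+\tau_j-t_{j,k-1}), \label{eq:rec}
\ee
applied for $j=1,\dots,N$ in turn, defines a map $z_k=\Psi(z_{k-1})$ for the vector
\[
 z_k=(t_{1,k},\dots,t_{N,k},t_{N,k-1},\dots,t_{N,k-p+1})\in\mathbb{R}^{N+p-1}.
\]
Perturbations $\eta_{j,k}$ of the firing times of a regular solution satisfy, to first order,
\be
 \eta_{j,k}=(1-\gamma_j)\eta_{j-1,k}+\gamma_j\eta_{j,k-1},\qquad
 \gamma_j=-\frac{1}{h_j'(y_j)}=\frac{\sinh^2(a_jy_j)}{\sinh^2(a_jx_j)}>0. \label{eq:lin}
\ee
Thus, $\gamma_j<1$ for a prompt neuron and $\gamma_j>1$ for a late one.

Write the linearised map as $A\zeta_k=B\zeta_{k-1}$, where $A$ is lower triangular with unit diagonal. The matrix $\lambda A-B$ is bidiagonal apart from one corner entry, and its determinant is
\be
 \chi(\lambda)=\lambda^{p-1}\prod_{j=1}^N(\lambda-\gamma_j)-\lambda^{N-1}\prod_{j=1}^N(1-\gamma_j). \label{eq:chi}
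\ee
The roots of $\chi$ are the Floquet multipliers, and the root $\lambda=1$ corresponds to time shifts. For $N=2$ we recover, up to a power of $\lambda$, the characteristic polynomials of~\cite{lk25}. We call the solution \emph{stable} if the root $1$ is simple and all others are inside the unit circle, and \emph{unstable} if some root is outside it.

If no $\gamma_j$ equals $1$, we set
\be
 S=p-N+\sum_{j=1}^N\frac1{1-\gamma_j}. \label{eq:S}
\ee
Since $D_{p,\sigma}=pT-\sum_jy_j$ and $dy_j/dT=-\gamma_j/(1-\gamma_j)$, this is the slope $D_{p,\sigma}'(T)$ of the branch.

\begin{prop}[Location of the roots of $\chi$]
\label{prop:roots}
Let $m$ be the number of $j$ with $\gamma_j>1$.
\begin{enumerate}
\item The only root on the unit circle is $\lambda=1$.
\item If some $\gamma_j=1$, then the nonzero roots are $\gamma_1,\dots,\gamma_N$.
\item Otherwise, exactly $m$ roots lie outside the unit circle if $S>0$, and exactly $m-1$ if $S\leq0$. The root $1$ is simple if $S\neq0$ and double if $S=0$. Hence, the solution is stable if and only if $m=0$, or $m=1$ and $S<0$.
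\end{enumerate}
\end{prop}

\noindent{\bf Proof:}
\begin{enumerate}
\item For $|\lambda|=1$ we have $|\lambda-\gamma_j|^2=(1-\gamma_j)^2+\gamma_j|\lambda-1|^2$. So the first term of~\eqref{eq:chi} has larger modulus than the second, except at $\lambda=1$ where they are equal.
\item The second term of~\eqref{eq:chi} vanishes.
\item Multiply the second term by $\varepsilon\in[0,1)$. By the same comparison no root lies on the unit circle, so $m$ roots lie outside it, as for $\varepsilon=0$. As $\varepsilon\nearrow1$, roots can reach the circle only at $1$. Near that point they solve
\[
 G(\lambda):=\lambda^{p-N}\prod_j\frac{\lambda-\gamma_j}{1-\gamma_j}=\varepsilon,
\]
where $G(1)=1$ and $G'(1)=S$. If $S\neq0$, a single root $\lambda=1+(\varepsilon-1)/S+O((\varepsilon-1)^2)$ tends to $1$, and it comes from outside exactly when $S<0$. If $S=0$, then $G''(1)=-\sum_j\gamma_j/(1-\gamma_j)^2<0$, so two real roots tend to $1$, one from each side. Finally, $m=0$ implies $S>p>0$. \hfill$\square$
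\end{enumerate}

\section{Convergence to regular solutions}
\label{sec:global}

\subsection{A Lyapunov function}
\label{sec:lyap}

By~\eqref{eq:inout}, the intervals entering and leaving a neuron are made of the same recovery times and latencies, paired in different ways. In the outgoing intervals, longer recovery times are always paired with shorter latencies. The classical rearrangement inequalities~\cite{hlp} therefore suggest that a neuron lowers the sum of any convex function of the intervals. We take the function $1/T$ and write its change as a telescoping term plus a dissipation, in the manner of entropy identities for difference schemes~\cite{tad}. This choice makes the resulting Lyapunov function positive, so that no bound on the latencies is needed in advance.

For $y,y'\in(c_j,\infty)$ let
\[
 \Phi_j(y)=\int_{c_j}^{y}\frac{ds}{(s+h_j(s))^2},\qquad
 R_j(y,y')=\int_y^{y'}\left[\frac1{(s+h_j(s))^2}-\frac1{(s+h_j(y))^2}\right]ds,
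\]
and define
\be
 L_k=\sum_{i=0}^{p-1}\frac1{T_{N,k-i}}+\sum_{j=1}^N\Phi_j(y_{j,k})>0. \label{eq:L}
\ee

\begin{prop}[Properties of $L_k$]
\label{prop:L}
For every solution that keeps firing the following hold.
\begin{enumerate}
\item $L_{k-1}-L_k=\sum_{j=1}^NR_j(y_{j,k},y_{j,k-1})$.
\item $R_j(y,y')\geq0$, with equality only if $y=y'$.
\item $1/y_{j,k}-1/y_{j,k-1}\to0$ as $k\to\infty$, for each $j$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:}
\begin{enumerate}
\item Put $y=y_{j,k}$ and $y'=y_{j,k-1}$. From~\eqref{eq:inout},
\[
 \frac1{T_{j-1,k}}-\frac1{T_{j,k}}=-\int_y^{y'}\frac{ds}{(s+h_j(y))^2}
 =R_j(y,y')-\Phi_j(y')+\Phi_j(y).
\]
Summed over $j$, the left-hand side is $1/T_{N,k-p}-1/T_{N,k}$, which gives the identity.
\item Since $h_j$ is strictly decreasing, the integrand of $R_j$ has the sign of $s-y$.
\item By 1 and 2 the positive sequence $L_k$ converges, so $R_j(y_{j,k},y_{j,k-1})\to0$. Suppose the claim fails. Then, along a subsequence, $y_{j,k}$ and $y_{j,k-1}$ have different limits in $[c_j,\infty]$. Choose $\alpha<\beta$ strictly between these limits. Monotonicity of $h_j$ gives $R_j(y,y')\geq R_j(\alpha,\beta)$ when $y\leq\alpha<\beta\leq y'$, and $R_j(y,y')\geq R_j(\beta,\alpha)$ when $y'\leq\alpha<\beta\leq y$. Both lower bounds are positive, which is a contradiction. \hfill$\square$
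\end{enumerate}

\subsection{Long-term behaviour of all solutions}
\label{sec:main}

We say that a solution \emph{converges} to a regular solution if it eventually has the same number of excitations and $(x_{j,k},y_{j,k})\to(x_j,y_j)$ for all $j$. The neurons evolve freely between kicks, so this is convergence to the periodic orbit. The exceptional values of the total delay lie in the finite set
\[
 E=\Big\{\sum_{j\in M}c_j-\sum_{j\notin M}c_j\ :\ \emptyset\neq M\subsetneq\{1,\dots,N\}\Big\}.
\]

\begin{thm}[Global convergence]
\label{thm:main}
Every solution of system~\eqref{eq:ring} does exactly one of the following.
\begin{enumerate}
\item It stops firing, and each $V_j$ tends to $-a_j$ or is eventually equal to $a_j$.
\item It converges to a regular solution.
\item It keeps firing, and all its interspike intervals tend to infinity. This is possible only if $D\in E$.
\end{enumerate}
In particular, for any parameter values, every non-constant periodic solution is regular.
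\end{thm}

\noindent{\bf Proof:}
If $p=0$ we are in case 1, so let $p\geq1$. Consider $\mathbf{y}_k=(y_{1,k},\dots,y_{N,k})$ in the compact space $\prod_j[c_j,\infty]$ with the metric $\max_j|1/y_j-1/y_j'|$. By Proposition~\ref{prop:L}, the distance between consecutive terms tends to zero. The set $\Lambda$ of limit points of this sequence is therefore connected.

Let $\mathbf{y}_k\to\mathbf{y}\in\Lambda$ along a subsequence. Then also $\mathbf{y}_{k-i}\to\mathbf{y}$ for each fixed $i$. The first equation in~\eqref{eq:inout} gives $T_{j-1,k}\to g_j(y_j)$, and the second gives $T_{j-1,k}\to g_{j-1}(y_{j-1})$. Hence, all $g_j(y_j)$ have a common value $T\in(0,\infty]$. If $T<\infty$, then~\eqref{eq:trip} yields $pT=D+\sum_jy_j$, so $\mathbf{y}$ belongs to a regular solution. If $T=\infty$, then $\mathbf{y}$ is one of the $2^N$ corners at which each $y_j$ is $c_j$ or $\infty$. By Proposition~\ref{prop:exist} the set $\Lambda$ is thus countable. Being connected, it is a single point, and $\mathbf{y}_k$ converges. If $T<\infty$ we are in case 2.

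Suppose the limit is a corner, so that all $T_{j,k}\to\infty$, and let $M=\{j:y_j=\infty\}$. Then $x_{j,k}\to c_j$ for $j\in M$ and $y_{j,k}\to c_j$ for $j\notin M$. Starting from $t_{0,k}$, we go around the ring with $t_{j,l-1}=t_{j-1,l}+\tau_j-x_{j,l}$ when $j\in M$, and with $t_{j,l}=t_{j-1,l}+\tau_j+y_{j,l}$ when $j\notin M$. This gives
\be
 t_{N,k-|M|}-t_{N,k-p}=D-\sum_{j\in M}x_{j,l_j}+\sum_{j\notin M}y_{j,l_j} \label{eq:corner}
\ee
with $k-N\leq l_j\leq k$. The right-hand side is bounded while the intervals diverge, so $|M|=p\geq1$ and both sides vanish. Letting $k\to\infty$ gives $D=\sum_{j\in M}c_j-\sum_{j\notin M}c_j$. If $M$ contained every $j$, then~\eqref{eq:corner} would also give $D=\sum_jx_{j,l_j}>\sum_jc_j$, a contradiction. Hence, $D\in E$. \hfill$\square$

\medskip

Case 3 cannot be omitted. Take $N=2$, $p=1$, $a_1=a_2=1$, $\kappa_1<\kappa_2$ and $D=c_1-c_2$. Then $x_{2,k}=D+y_{1,k}>c_2$ and $x_{1,k+1}=D+y_{2,k}>c_1$, so the excitation is never lost. Applying~\eqref{eq:lens} twice shows that $Y_k=e^{2y_{1,k}}$ satisfies
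\[
 Y_{k+1}=C_1+\Big(\frac{C_1-1}{C_2-1}\Big)^2\Big(Y_k-\frac{C_2^2}{C_1}\Big).
\]
Since $Y_k>C_1>C_2>1$, we have $Y_k\to\infty$.

The next result says which limits occur for typical initial conditions. It is proved in Appendix~\ref{sec:app}.

\begin{thm}[Typical solutions]
\label{thm:ae}
Let $D\notin E$. For almost every initial condition, the solution converges either to the rest state $V_j=-a_j$ or to a regular solution with no multiplier outside the unit circle.
\end{thm}

\subsection{Overall picture for identical neurons}

Now let $a_j=a$ and $\kappa_j=\kappa>2a$ for all $j$, with arbitrary delays, and drop the index from $b_j$ and $c_j$. With $m$ late neurons, \eqref{eq:exist} reads
\be
 D=(p-m)T-\Big(\frac N2-m\Big)\big(T-b(T)\big). \label{eq:ident}
\ee
All branches with the same $p$ meet at $T=\Tb$ and $D=(p-N/2)\Tb$. The positive elements of $E$ are the numbers $(2i-N)c$ with integers $N/2<i<N$.

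\begin{thm}[Identical neurons]
\label{thm:identical}
Let $\nu=N/2+D/\Tb$.
\begin{enumerate}
\item If $\nu$ is not an integer, there are exactly $\lfloor\nu\rfloor$ stable periodic solutions, one for each $p=1,\dots,\lfloor\nu\rfloor$, and all other non-constant periodic solutions are unstable. If also $D\notin E$, then almost every solution converges to rest or to one of these $\lfloor\nu\rfloor$ solutions.
\item For the identical pair with any $\kappa>2$ and $\tau>0$ we have $D\notin E$. Every solution stops firing or converges to one of the synchronous, alternating or symmetry-broken solutions of~\cite{lk25}, and these are the only non-constant periodic solutions. Each symmetry-broken solution has exactly one unstable multiplier.
\end{enumerate}
\end{thm}

\noindent{\bf Proof:}
\begin{enumerate}
\item By Theorem~\ref{thm:main} we need only consider regular solutions. They have $T>\Tb$, because $T=\Tb$ would mean $p=\nu$; so no $\gamma_j$ equals $1$. For $m=0$ the right-hand side of~\eqref{eq:ident} increases from $(p-N/2)\Tb$ with slope $S>p$. There is thus one such solution if $p<\nu$ and none otherwise, and it is stable by Proposition~\ref{prop:roots}. Solutions with $m\geq2$ are unstable by the same proposition.

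For $m=1$, equation~\eqref{eq:ident} with $D>0$ and $b(T)<T$ forces $p\geq2$. The prompt neurons share a value $\gamma_j=\gamma<1$, and the late neuron has $\gamma_j=1/\gamma$. Hence,
\[
 S=p-N+1+\frac{N-2}{1-\gamma}\geq p-1>0,
\]
and there is exactly one unstable multiplier. The last claim follows from Theorem~\ref{thm:ae}.
\item Here $E=\{0\}$ and $D=2\tau$, so case 3 of Theorem~\ref{thm:main} does not occur. A regular solution has either $y_1=y_2$ or $y_1=x_2\neq y_2$. In the first case~\eqref{eq:trip} shows that the lag $\tau+y_2$ between the neurons is $pT/2$, and~\eqref{eq:xy} becomes
\[
 \coth(pT/2-\tau)=\kappa+\coth[(p/2-1)T-\tau].
\]
For $p=2n+2$ this is the $n$th synchronous branch of~\cite{lk25}, and for $p=2n+1$ it is the $n$th alternating branch. In the second case $m=1$, so $T=2\tau/(p-1)$ by~\eqref{eq:ident}, and $y_{1,2}=(1/2\pm\phi)T$ with $\coth y_1+\coth y_2=\kappa$. These are the symmetry-broken solutions of~\cite{lk25} with phase shift $\phi$, on the lines $T=2\tau/(2n+1)$ and $T=\tau/n$. Their multipliers were counted in part 1. \hfill$\square$
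\end{enumerate}

\subsection{Long-lived irregular patterns}

Theorem~\ref{thm:identical} rules out the two periodic solutions reported in~\cite[Fig.~12]{lk25}, in which each neuron fires two or three times before the pattern repeats. Such patterns can nevertheless persist for a very long time, as we now show.

Let the ring~\eqref{eq:ring} be at rest, and give neuron 1 external kicks of size $\kappa_1$ at times $r_1<\dots<r_p$. Let $r_{p+1}=r_1+D+\sum_jc_j$, which is the return time of a single excitation. Assume that $r_{k+1}-r_k\geq A>\Tb$ for $k=1,\dots,p$, and set $t_{0,k}=r_k-\tau_1$ for $k\leq p$. Finally, let $u_j=(A-b_j(A))/2$ and $\epsilon(A)=\sum_j(u_j-c_j)$.

\begin{prop}[Slow equalisation]
\label{prop:slow}
\mbox{}
\begin{enumerate}
\item No excitation is lost, and the solution converges to the unique regular solution with $p$ excitations and only prompt neurons.
\item In one round trip an interval changes by $|T_{0,k+p}-T_{0,k}|\leq\epsilon(A)$, for all $k\geq2$. Moreover,
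\[
 \epsilon(A)\sim\sum_{j=1}^N\frac{(C_j-1)^2}{2a_j}\,e^{-2a_jA}\qquad\text{as }A\to\infty.
\]
\end{enumerate}
\end{prop}

\noindent{\bf Proof:}
\begin{enumerate}
\item Generate firing times from $y_{j,1}=c_j$ and~\eqref{eq:rec}. Suppose that $T_{j-1,k}\geq A$ and $c_j\leq y_{j,k-1}\leq u_j$. Then $x_{j,k}\geq A-u_j=h_j(u_j)>c_j$. So the kick arrives after the previous firing and primes the neuron, with $c_j<y_{j,k}\leq u_j$. Since $g_j$ decreases on $(c_j,\Tb_j/2)$ and $u_j<\Tb_j/2$, we also have $T_{j,k}\geq g_j(u_j)=A$. By induction on $k$, and on $j$ for each $k$, these bounds always hold, and the generated times are those of the solution. The latencies are bounded, which excludes case 3 of Theorem~\ref{thm:main} by~\eqref{eq:trip}. In the limit all neurons are prompt, and there is only one such solution because $S>0$ along its branch.
\item From~\eqref{eq:inout} we have $T_{0,k+p}-T_{0,k}=\sum_j(y_{j,k}-y_{j,k-1})$, which gives the bound. The asymptotic formula follows from~\eqref{eq:lens} with $y=u_j$ and $x=A-u_j$. \hfill$\square$
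\end{enumerate}

The examples in~\cite{lk25} have $\kappa=2.1$, for which $C_j=21$ and $\epsilon(A)\sim400\,e^{-2A}$. For $\tau=10$ the round trip takes about $20+\ln21\approx23.04$, in agreement with the period of about 23 reported there. A pattern with intervals $7$, $7$ and $9.04$ changes by less than $4\times10^{-4}$ per round trip, so it needs thousands of round trips to equalise. We therefore interpret the reported solutions as slow transients.

\section{Other excitable units and smooth pulses}
\label{sec:other}

The argument of Sec.~\ref{sec:lyap} uses only that $h_j$ decreases, and it applies to two further classes of rings.

In \emph{class A}, unit $j$ obeys $d\theta_j/dt=f_j(\theta_j)$ and fires at $\theta_j=\pi$. The function $f_j$ is analytic and $2\pi$-periodic. It has exactly two zeros $-\pi<\theta_j^-<\theta_j^+<\pi$, and it is negative between them and positive on the complementary arc. An arriving pulse applies an increasing analytic diffeomorphism $K_j$ of $[-\pi,\pi]$.

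In \emph{class B}, we replace $\delta$ in~\eqref{eq:ring} by a continuous non-negative function with unit integral and support in $[0,w]$, where
\be
 w\,(a_j+\kappa_j)<1\qquad\text{for all }j. \label{eq:width}
\ee
Here we consider solutions for which the firings of each neuron up to time $w$, including those in the history, are at least $w$ apart. Recovery times and latencies are measured to and from the onset of a pulse.

\begin{thm}[Convergence in classes A and B]
\label{thm:other}
\mbox{}
\begin{enumerate}
\item Every non-constant periodic solution is regular. Its multipliers are described by Proposition~\ref{prop:roots} with $\gamma_j=-1/h_j'(y_j)$, where $h_j$ gives the recovery time as a function of the latency.
\item For all $D$ outside a countable set, every solution stops firing or converges to a regular solution.
\end{enumerate}
\end{thm}

\noindent{\bf Proof:}
We first show that a solution that keeps firing eventually satisfies~\eqref{eq:inout} and~\eqref{eq:trip}, where $h_j$ is a decreasing analytic diffeomorphism from an interval $(c_j,\infty)$ onto an interval $(c_j',\infty)$, with $c_j,c_j'>0$.

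In class A, call a unit primed if $\theta_j^+<\theta_j<\pi$. Then Sec.~\ref{sec:count} applies unchanged. After a firing, $\theta_j$ increases from $-\pi$ towards $\theta_j^-$, so sustained firing requires $K_j(\theta_j^-)>\theta_j^+$. A kick then primes the unit exactly when $x>c_j'$, where $c_j'$ is the time needed to reach $K_j^{-1}(\theta_j^+)$. As $x$ increases from $c_j'$ to $\infty$, the latency decreases with nonzero derivative from $\infty$ to a positive limit $c_j$.

In class B, suppose that neuron $j$ fires at time $s$ and that its incoming pulses do not overlap. The input $J(t)$ accumulated since $s$ is then at most $\kappa_j$ for $t\leq s+w$. As long as $V_j<0$, the function $W=V_j-J$ satisfies $dW/dt=V_j^2-a_j^2\leq W^2$, and so $W\leq-1/(t-s)$. By~\eqref{eq:width} we get $V_j\leq\kappa_j-1/w<-a_j$ on $(s,s+w]$. Applied to a hypothetical first pair of firings less than $w$ apart, this estimate shows that pulses never overlap. The symmetry $(t,V)\mapsto(-t,-V)$ gives $V_j>a_j$ on $[s-w,s)$. Thus, $|V_j|>a_j$ within a time $w$ of each firing.

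Now count a pulse as an excitation until it primes its target or ends, whichever comes first. A pulse cannot prime its target twice, since that would require a firing in between. So $Q$ is again non-increasing. Once $Q$ is constant, $V_j$ passes through $a_j$ during every pulse, and therefore no firing occurs during a pulse. The pulse maps the value $V_j=-a_j\coth(a_jx)$ at its onset to a finite value $K_j(V_j)$ at its end. As the flow map of a Riccati equation, $K_j$ is analytic with positive derivative, and $K_j(-\infty)<-a_j$ by the estimate above. The latency is $y=w+a_j^{-1}\coth^{-1}(K_j(V_j)/a_j)$, and the claim follows as in class A.

Proposition~\ref{prop:L} and the derivation of $\chi$ now hold with the same proofs.
\begin{enumerate}
\item On a periodic solution $L_k$ is periodic and non-increasing, hence constant. So $y_{j,k}=y_{j,k-1}$ for all $j$ and $k$.
\item Each $g_j$ is analytic and tends to $\infty$ at both ends of its domain. It therefore has countably many critical points and countably many analytic inverse branches. Only countably many regular solutions have a period that is a critical value of some $g_j$. All others solve $D=pT-\sum_jy_j(T)$ for some $p$ and some choice of inverse branches $y_j(T)$. Each of these countably many analytic equations has countably many solutions, unless its right-hand side is constant. We exclude these constants as values of $D$, together with the numbers $\sum_{j\in M}c_j'-\sum_{j\notin M}c_j$. The proof of Theorem~\ref{thm:main} then applies. \hfill$\square$
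\end{enumerate}

\section{Discussion and outlook}
\label{sec:disc}

We have determined the long-term dynamics of a ring of delay-coupled excitable theta neurons. The number of excitations falls to a final value $p$, after which the Lyapunov function~\eqref{eq:L} drives the spikes towards equal spacing. The periodic solutions are all given by the scalar equation~\eqref{eq:exist}, and their stability follows from the number of late neurons and the slope of the branch. For the identical pair with $2\tau/\Tb$ not an integer, where $\Tb=2\coth^{-1}(\kappa/2)$, almost every solution tends to rest or to one of exactly $1+\lfloor2\tau/\Tb\rfloor$ periodic solutions. These are alternating for odd $p$ and synchronous for even $p$. Such a loop can store the number of its spikes permanently, but their spacing only temporarily.

Theorem~\ref{thm:other} supports the view of~\cite{lk22,lk25} that the theta neuron with Dirac pulses is representative of a wider class. It also identifies the property responsible: the latency is a decreasing function of the time since the last firing, and depends on nothing else. The theorem does not cover the smooth coupling through a function $P(\theta_{j-1}(t-\tau))$ that is studied numerically in~\cite{lk25}. There the shape of a pulse depends on the trajectory of the sender, and further instabilities are found when $P$ is broad. Whether global convergence holds for sharp $P$ remains open.

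Two other extensions would need a new idea, because the number of excitations can increase in both. One is the ring of active neurons with $I>0$, for which the pair is treated in~\cite{lai25}. The other is a network in which a neuron sends pulses to several targets.

\appendix
\section{Basins of unstable solutions have measure zero}
\label{sec:app}

We prove Theorem~\ref{thm:ae}. The usual stable manifold argument needs some preparation, because $\Psi$ need not be invertible and the dimension of the state changes when excitations are lost. Call a map \emph{nonsingular} if preimages of null sets are null. Coordinate projections are nonsingular, as are smooth maps between spaces of equal dimension whose Jacobian is nonzero almost everywhere. So are compositions of nonsingular maps. We discard the null set where some $V_j(0)=\pm a_j$.

\subsection{The graph of a solution}

The kicks divide the trajectory of each neuron into \emph{segments} of free motion, each containing at most one firing. The \emph{nodes} of a solution are its segments and its initial pulses. A segment $e$ that begins with a kick has two \emph{parents}: its predecessor $u$ on the same neuron, and the sender $v$ of the kick. The sender is an initial pulse or a segment of the previous neuron. Every node has at most two children, and an initial pulse has one.

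The points $-a_j$, $a_j$ and $\infty$ divide the state space of neuron $j$ into three points and three open intervals. The \emph{type} of a solution consists of its graph, together with a record of which of these six sets contains $V_j$ at time $0$ and on either side of each kick. By Sec.~\ref{sec:count}, a type is determined by $p$ and a finite part of these data, so there are countably many types. It is therefore enough to consider the set $\Omega$ of initial conditions of one type, and we may assume that $\Omega$ is not null. Call a kick \emph{degenerate} if $V_j=\infty$ before it or $V_j=\pm a_j$ after it.

Let
\[
 \psi_j(V)=\frac1{2a_j}\ln\left|\frac{V+a_j}{V-a_j}\right|,\qquad \psi_j'(V)=-\frac1{V^2-a_j^2},\qquad\psi_j(\infty)=0.
\]
On a segment with $V_j\neq\pm a_j$, the number $s=t+\psi_j(V_j(t))$ is constant. We call it the \emph{clock} of the segment; it equals the firing time if the segment contains a firing. The clock of an initial pulse is its arrival time minus the delay of its link. If a kick to neuron $j$ finds it at the value $V$, then
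\[
 s_u=s_v+\tau_j+\psi_j(V),\qquad s_e=s_v+\tau_j+\psi_j(V+\kappa_j).
\]
Within a type, a degenerate kick thus forces $s_u-s_v$ to take one particular value. For a non-degenerate kick, $s_e$ is an analytic function of $(s_u,s_v)$ on an open set, with
\be
 \frac{\partial s_e}{\partial s_u}=\gamma,\qquad\frac{\partial s_e}{\partial s_v}=1-\gamma,\qquad
 \gamma=\frac{V^2-a_j^2}{(V+\kappa_j)^2-a_j^2}. \label{eq:partial}
\ee
The first derivative never vanishes. The second vanishes only at $V=-\kappa_j/2$, that is, for at most one value of $s_u-s_v$.

\subsection{Propagation of null sets}

A \emph{cut} is a finite set $Z$ of nodes that contains the initial segments, the initial pulses and the parents of all its members. Its \emph{front} is the set of its members with a child outside $Z$. We call $Z$ \emph{good} if none of its segments begins with a degenerate kick and the map from $\Omega$ to the clocks of the front is nonsingular. The smallest cut is good.

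We claim that every good cut $Z$ other than the whole graph lies in a strictly larger good cut. Call a node outside $Z$ \emph{ready} if both its parents are in $Z$; a node outside $Z$ with the earliest starting time is ready. The parents of a ready node are distinct members of the front. Its kick is therefore not degenerate, since otherwise $\Omega$ would be mapped into a hyperplane and be null. There are two cases.

\emph{Case 1: some ready node $e$ is the only child outside $Z$ of one of its parents.} Add $e$ to $Z$. The new front is obtained by replacing that parent by $e$ and possibly deleting some nodes. The Jacobian of the replacement is $\gamma$ or $1-\gamma$, which is nonzero almost everywhere by~\eqref{eq:partial}. So the new cut is good.

\emph{Case 2: every parent of every ready node has two children outside $Z$.} Let $e$ be ready on neuron $j$, with predecessor $u$ and sender $v$. Then $v$ is the last segment of neuron $j-1$ in $Z$, and $u$ is the sender for a segment of neuron $j+1$ outside $Z$. Pulses on a link arrive in the order of their emission. Hence, the sender of the first segment of neuron $j+1$ outside $Z$ is $u$, an earlier segment of neuron $j$, or an initial pulse. That first segment is thus ready too. Continuing around the ring, we find that each neuron $j$ has a ready segment $e_j$ with parents $u_j$ and $u_{j-1}$, where $u_j$ is its last segment in $Z$ and contains a firing.

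Add all the $e_j$ to $Z$. The new front is obtained by replacing the $u_j$ by the $e_j$ and possibly deleting some nodes. By~\eqref{eq:partial}, the Jacobian of the replacement is
\[
 \prod_j\gamma_j-\prod_j(\gamma_j-1)=\Big(1-\prod_jq_j\Big)\prod_j\gamma_j,\qquad q_j=1-\frac1{\gamma_j}.
\]
Here the kick finds neuron $j$ at $V=-a_j\coth(a_jx_j)$ with $x_j=s_{u_{j-1}}+\tau_j-s_{u_j}$, so that
\[
 q_j=\frac{\kappa_j}{a_j^2}\sinh(a_jx_j)\big[2a_j\cosh(a_jx_j)-\kappa_j\sinh(a_jx_j)\big].
\]
Hence, $1-\prod_jq_j$ extends to an entire function of $(s_{u_1},\dots,s_{u_N})$. It equals $1$ where $x_1=0$, so its zero set is null, and the new cut is good. This proves the claim.

If the graph is finite, it is itself a good cut. Then no kick is degenerate, no neuron is left on its threshold, and all solutions from $\Omega$ converge to rest. If the graph is infinite, we obtain a strictly increasing sequence of good cuts $Z_n$. Each node is then an ancestor of all but finitely many nodes, so the $Z_n$ exhaust the graph.

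\subsection{Convergence to an unstable solution}

Let the graph be infinite, with $p$ final excitations, and fix an unstable regular solution with this $p$. We work modulo common shifts of all times, so that this solution is a fixed point $z^*$ of $\Psi$. We use the centre-stable manifold theorem, which does not require invertibility~\cite[Sec.~5]{hps}. It gives a neighbourhood $U$ of $z^*$ and a $C^1$ manifold $\mathcal{W}$ through $z^*$ that contains every point whose forward orbit stays in $U$. The tangent space of $\mathcal{W}$ at $z^*$ is the sum of the generalised eigenspaces with $|\lambda|\leq1$.

For large $n$, the last segment of neuron $j$ in $Z_n$ has clock $t_{j,k_j}$ for some $k_j$. Because a cut contains the parents of its members, $k_1\geq k_2\geq\dots\geq k_N\geq k_1-p$. Up to a shift of the index $k$, the front therefore has one of finitely many shapes. The entries of $z_{k_1+p}$ belong to nodes outside $Z_n$, so they are obtained from the clocks of the front by finitely many applications of~\eqref{eq:rec}. This defines a map $H$, which depends only on the shape and is analytic near the front values of the regular solution.

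Since that solution is unstable, \eqref{eq:lin} has a solution $\eta_{j,k}=\mathrm{Re}(\lambda^k\eta_j)$ with $|\lambda|>1$ whose vector $\zeta$ at stage $k_1+p$ is not tangent to $\mathcal{W}$. The derivative of $H$ maps the restriction of $\eta$ to the front to $\zeta$. Choose a $C^1$ function $\rho$ near $z^*$ that vanishes on $\mathcal{W}$ and has nonzero derivative along $\zeta$. Then $\rho\circ H$ has nonzero derivative at the front values of the regular solution. In a neighbourhood of these values its zero set is a hypersurface, and so is null.

If a solution from $\Omega$ converges to the chosen regular solution, then for all large $n$ the clocks on the front of $Z_n$ lie in this null set. Since each $Z_n$ is good, such initial conditions lie in a countable union of null sets. By Proposition~\ref{prop:exist} there are only countably many regular solutions, so almost no solution converges to an unstable one. Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:ae}. \hfill$\square$

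\end{document}
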